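\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqdef}{\triangleq}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the rate-distance bounds\\ for codes above graph capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph on an alphabet records which letters may be substituted for one another.
For vertex- and edge-transitive graphs, Cullina, Dalai and Polyanskiy bounded the rate of codes that detect a fraction $\delta$ of such substitutions.
Their bound is the sum of Lov\'asz's capacity bound and the first linear programming bound for an alphabet of possibly non-integer size.

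We give an elementary, self-contained proof of this theorem.
It draws a random pair of codewords and tests whether they agree on a few random coordinates.
The exponent then follows from the Cauchy--Schwarz inequality and the binomial theorem, with no theory of orthogonal polynomials.
The same proof covers some graphs that are not edge-transitive.
\end{abstract}

\section{Introduction}
Let $G$ be a graph with $g$ vertices.
For words $x,y\in V(G)^n$, let $d(x,y)$ be their Hamming distance if $x_i$ and $y_i$ are equal or adjacent for every $i$, and let $d(x,y)=\infty$ otherwise.
Joining distinct words at distance at most $d$ gives a graph $G(n,d)$, whose independent sets we call codes.
For $0\le\delta\le1$, the best rate of a code is
\[
R^*(G,\delta)\eqdef\limsup_{n\to\infty}\frac1n\log\alpha(G(n,\delta n))\,.
\]

Two cases are classical.
\begin{enumerate}
\item \emph{Graph capacity.} At $\delta=1$ we get Shannon's zero-error capacity~\cite{shannon}. It is at most $\log\theta_L(G)$, where $\theta_L$ is the theta function of Lov\'asz~\cite{lovasz}.
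\item \emph{Hamming spaces.} For the clique $K_q$, the rate lies between the Gilbert--Varshamov bound and the first bound of McEliece, Rodemich, Rumsey and Welch (MRRW)~\cite{mrrw} in its $q$-ary form. Both are zero for $\delta\ge1-1/q$. For smaller $\delta$ they are
\begin{align*}
R_{GV}(q,\delta)&\eqdef\log q-H_q(\delta)\,,\\
R_{LP1}(q,\delta)&\eqdef H_q\Big(\tfrac1q\big(\sqrt{(q-1)(1-\delta)}-\sqrt\delta\,\big)^2\Big),
\end{align*}
with $H_q(x)\eqdef x\log\frac{q-1}{x}+(1-x)\log\frac1{1-x}$.
\end{enumerate}

Cullina, Dalai and Polyanskiy~\cite{cdp} unified the two cases by letting $q$ be real.
For vertex-transitive $G$ they showed that
\begin{equation}\label{eq:LB}
R^*(G,\delta)\ge\log\alpha(G)+R_{GV}\Big(\frac{g}{\alpha(G)},\delta\Big).
\end{equation}
Their main theorem says that if $G$ is also edge-transitive and has an edge, then
\begin{equation}\label{eq:UB}
R^*(G,\delta)\le\log\theta_L(G)+R_{LP1}\Big(\frac{g}{\theta_L(G)},\delta\Big).
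\end{equation}
Odd cycles had been treated earlier in~\cite{dp}.
This paper gives a short proof of~\eqref{eq:UB}. A few lines on~\eqref{eq:LB} are included for completeness.

The only earlier proof of~\eqref{eq:UB} that we know is the one in~\cite{cdp}, and it has two stages.
The first reduces Schrijver's semidefinite bound~\cite{schrijver} to Delsarte's linear program~\cite{delsarte}, through an analysis of the projector on the lowest eigenspace of $G$.
The second imports the MRRW solution of that program. This rests on the Christoffel--Darboux formula and on the location of the zeros of Krawtchouk polynomials with non-integer parameter~\cite{is}.

For Hamming spaces there are several other routes to the MRRW bound.
The proofs in \cite{ft,bn,ns,sam} use the top eigenfunction of a Hamming ball and an estimate of its eigenvalue.
Alrabiah and Guruswami~\cite{ag} use quantum data processing and a strong converse, and they also improve the binary bound; see~\cite{barg} for this and the concurrent improvement by OpenAI.
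Closest to our argument is the binary proof of Linial and Loyfer~\cite{ll}.
Like MRRW, they multiply a square by a factor that is nonpositive at the allowed distances.
Their idea is to give that factor a large degree, so that the function being squared can be very simple.
Feasibility then follows from an asymptotic count of walks in the cube.

We borrow that idea, together with Delsarte's positivity principle and the weighting by Lov\'asz's matrix from~\cite{cdp,dp}.
Two changes produce the simplification.
First, the whole first stage is replaced by the observation that a matrix $M$ and its complement $qI-M$ are both positive semidefinite.
Second, our factor of large degree is built from the probability of agreement on $m$ random coordinates.
Its effect on a monomial is given by one identity, \eqref{eq:key} below, for every real $q\ge2$.
No zeros, eigenvalues of balls or walks remain to be estimated, and no cited result is needed.

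We write $\alpha$ for the independence number, $[n]$ for $\{1,\dots,n\}$, $\one$ for the all-ones vector, $\one_C$ for the indicator vector of $C$, and $\succeq$ for the semidefinite order on symmetric matrices.
As in~\cite{cdp}, $\theta_L(G)$ is the minimum of $\max_vD_{v,v}$ over all $D\succeq\one\one^T$ that vanish on pairs of distinct non-adjacent vertices.
Logarithms are natural.
For real $q>1$ and $0\le\rho\le1-1/q$ we have the usual estimate
\begin{equation}\label{eq:ball}
\sum_{i\le\rho n}\binom ni(q-1)^i\le e^{nH_q(\rho)},
\end{equation}
since $\rho^i(1-\rho)^{n-i}\ge(q-1)^ie^{-nH_q(\rho)}$ for $i\le\rho n$.

\section{Preview Examples}
Let $A$ be the adjacency matrix of the pentagon, and put $M=I+\frac{\sqrt5-1}{2}A$.
Then $0\preceq M\preceq\sqrt5\,I$ and $M\one=\sqrt5\,\one$.
Draw a pair $(X,Y)$ from a code $C$ with probability proportional to $\prod_iM_{X_i,Y_i}$.
As Section~\ref{sec:converse} shows, these properties of $M$ give
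\[
\PP[X=Y]\le\frac{5^{n/2}}{|C|}\,,\qquad\PP[X_i=Y_i]\ge\frac1{\sqrt5}\,.
\]
If $X\ne Y$, a random coordinate agrees with probability at most $1-\delta$.
Hence $1/\sqrt5\le5^{n/2}/|C|+1-\delta$, and so $|C|=O(5^{n/2})$ for $\delta>1-1/\sqrt5$.
This is Plotkin's argument, and it proves~\eqref{eq:UB} in that range.

For smaller $\delta$ we test $m$ coordinates instead of one, and we reweight the pair by the square of a polynomial of degree $r$.
Distinct words pass the test with probability at most $(1-\delta)^m$.
The reweighted pair passes with probability at least an explicit number $p$, given in~\eqref{eq:p}, and we get a bound whenever $p>(1-\delta)^m$.
For instance, for $G=K_2$, $m=2$ and $r/n\to\rho$, we have $p\to\frac14+\frac12\rho(1-\rho)$, which already reaches below $\delta=1/2$.
Taking $m$ large gives the full theorem.

\section{Achievability bound}
The exchange argument below is a product version of the inequality $|B|/|N[B]|\le\alpha(H)/|V(H)|$ for an independent set $B$ in a vertex-transitive graph $H$; see \cite[Prop.~2.3]{zhang} and \cite[Cor.~2]{cdp}.
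Here $N[B]$ consists of $B$ and its neighbors.

\begin{theorem}
The bound~\eqref{eq:LB} holds for every vertex-transitive graph $G$.
\end{theorem}
\begin{IEEEproof}
Put $q=g/\alpha(G)$.
Let $B_1,\dots,B_n$ be images of a maximum independent set of $G$ under independent uniform automorphisms.
Each contains any given vertex with probability $1/q$, and $B=B_1\times\dots\times B_n$ is independent in $G(n,\delta n)$.

Let $C$ be a largest code.
Since $(C\setminus N[B])\cup B$ is also a code, $|B|\le|C\cap N[B]|$.
A word $x\in N[B]$ has $x_i\notin B_i$ for at most $\delta n$ indices.
Taking expectations,
\[
(g/q)^n\le|C|\,q^{-n}\sum_{i\le\delta n}\binom ni(q-1)^i .
\]
Bound the sum by~\eqref{eq:ball} if $\delta<1-1/q$, and by $q^n$ otherwise.
\end{IEEEproof}

\section{Converse bound}\label{sec:converse}
\begin{theorem}\label{thm:main}
For every vertex- and edge-transitive graph $G$ with an edge, and every $\delta\in[0,1]$,
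\[
R^*(G,\delta)\le\log\theta_L(G)+R_{LP1}\Big(\frac{g}{\theta_L(G)},\delta\Big).
\]
\end{theorem}

Let $k$ be the degree of $G$, and let $-\tau$ be the least eigenvalue of its adjacency matrix $A$, so that $0<\tau\le k$.
Put $M=I+A/\tau$ and $q=1+k/\tau$.
Then
\begin{equation}\label{eq:M}
0\preceq M\preceq qI\,,\qquad M\one=q\one\,,\qquad q\ge2\,.
\end{equation}

\begin{remark}\label{rem:theta}
Lov\'asz~\cite[Thm.~9]{lovasz} showed that $\theta_L(G)=g/q$. We recall why.
By~\eqref{eq:M}, $D=(g/q)M$ is feasible.
Conversely, averaging a feasible $D$ over the automorphisms of $G$ gives $sI+tA\succeq\one\one^T$ with $s\le\max_vD_{v,v}$.
This forces $s\ge t\tau$ and $s+tk\ge g$, so $sq\ge g$.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
At $\delta=0$ the bound equals $\log g$, so assume $\delta>0$.
Let $C$ be a largest code in $G(n,\delta n)$.

\emph{1) A random pair.}
Draw $(X,Y)\in C\times C$ according to
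\[
\PP[X=x,Y=y]=\frac1W\prod_{i=1}^nM_{x_i,y_i}\,,\quad W=\one_C^TM^{\otimes n}\one_C\,.
\]
Pairs at infinite distance have probability zero.
So either $X=Y$, or $X$ and $Y$ differ in more than $\delta n$ coordinates.
The matrix $M^{\otimes n}\succeq0$ has the eigenvector $\one$ with eigenvalue $q^n$.
Hence $W\ge q^n|C|^2/g^n$, and
\begin{equation}\label{eq:coll}
\PP[X=Y]=\frac{|C|}{W}\le\frac{(g/q)^n}{|C|}\,.
\end{equation}

\emph{2) Positivity.}
Let $Z_i=q-1$ if $X_i=Y_i$ and $Z_i=-1$ otherwise. For $S\subseteq[n]$ let $Z_S=\prod_{i\in S}Z_i$.
Multiplying the diagonal of $M$ by $q-1$ and its other entries by $-1$ gives $qI-M$.
Thus, by~\eqref{eq:M},
\[
\E[Z_S]=\frac1W\,\one_C^T(M_1\otimes\dots\otimes M_n)\one_C\ge0\,,
\]
where $M_i=qI-M$ for $i\in S$ and $M_i=M$ for $i\notin S$.

Every function on $\{-1,q-1\}^n$ is a unique linear combination of the monomials $Z_S$.
Let $\mathcal P$ be the set of functions whose coefficients are all nonnegative.
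The expectation of a member of $\mathcal P$ is at least its constant coefficient.
Also, $\mathcal P$ is closed under products, because
\[
Z_i^2=(q-1)+(q-2)Z_i\,.
\]
Fix $0\le r\le n$ and put
\[
\Lambda=\sum_{|S|=r}Z_S\,,\qquad L=\binom nr(q-1)^r .
\]
Each $Z_S^2$ contributes $(q-1)^r$ to the constant coefficient of $\Lambda^2$, so
\begin{equation}\label{eq:norm}
\E[\Lambda^2]\ge L\,.
\end{equation}

\emph{3) The agreement test.}
Fix $1\le m\le n$.
For $T\subseteq[n]$ of size $m$, the function $F_T=\prod_{i\in T}\frac{1+Z_i}{q}$ is the indicator that $X$ and $Y$ agree on $T$.
Let $F$ be the average of $F_T$ over all such $T$.
Since $F_TZ_i=(q-1)F_T$ for $i\in T$, we have
\begin{equation}\label{eq:key}
F_TZ_S=\frac{(q-1)^j}{q^m}\sum_{U\subseteq T}Z_{(S\setminus T)\cup U}\,,\quad j=|S\cap T|\,.
\end{equation}
Exactly $\binom mj$ of these monomials have degree $|S|$.
Sum~\eqref{eq:key} over $|S|=r$ and average over $T$.
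We find that $F\Lambda\in\mathcal P$, and that its coefficients of degree $r$ add up to $\binom nr p$, where
\begin{equation}\label{eq:p}
p=\sum_{j=0}^m\frac{\binom rj\binom{n-r}{m-j}}{\binom nm}\cdot\binom mj\frac{(q-1)^j}{q^m}\,.
\end{equation}
As $F\Lambda$ is symmetric in $Z_1,\dots,Z_n$, each of these coefficients equals $p$.
So $F\Lambda-p\Lambda\in\mathcal P$, and multiplying by $\Lambda$ gives $\E[F\Lambda^2]\ge p\,\E[\Lambda^2]$.

If $X=Y$, then $F=1$ and $\Lambda=L$.
Otherwise the words agree in $a\le(1-\delta)n$ coordinates, and $F=\binom am/\binom nm\le(1-\delta)^m$.
Therefore
\[
p\,\E[\Lambda^2]\le L^2\,\PP[X=Y]+(1-\delta)^m\,\E[\Lambda^2]\,.
\]
With \eqref{eq:coll} and~\eqref{eq:norm}, this shows that whenever $p>(1-\delta)^m$,
\begin{equation}\label{eq:finite}
\alpha(G(n,\delta n))\le\Big(\frac gq\Big)^n\,\frac{\binom nr(q-1)^r}{p-(1-\delta)^m}\,.
\end{equation}

\emph{4) The exponent.}
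Write $1-1/q=\sin^2\gamma$ and $\delta=\sin^2\beta$ with $\beta,\gamma\in(0,\pi/2]$.
Take any $\varphi$ with $\max\{\gamma-\beta,0\}<\varphi<\gamma$, and put $\rho=\sin^2\varphi$ and $r=\lfloor\rho n\rfloor$.
For fixed $m$ and $n\to\infty$, the first fraction in~\eqref{eq:p} tends to $\binom mj\rho^j(1-\rho)^{m-j}$.
By Cauchy--Schwarz and the binomial theorem,
\begin{align*}
\lim_{n\to\infty}p&=\sum_{j=0}^m\bigg[\binom mj(\sin\varphi\sin\gamma)^j(\cos\varphi\cos\gamma)^{m-j}\bigg]^2\\
&\ge\frac{\cos^{2m}(\gamma-\varphi)}{m+1}\,.
\end{align*}
Since $\cos^2(\gamma-\varphi)>\cos^2\beta=1-\delta$, we can fix $m$ so that this limit exceeds $(1-\delta)^m$.
The denominator in~\eqref{eq:finite} then tends to a positive constant, and~\eqref{eq:ball} gives
\[
R^*(G,\delta)\le\log(g/q)+H_q(\sin^2\varphi)\,.
\]
Let $\varphi$ decrease to $\max\{\gamma-\beta,0\}$.
If $\delta\ge1-1/q$, then $\sin^2\varphi\to0$.
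Otherwise $\sin^2\varphi$ tends to
\[
\sin^2(\gamma-\beta)=\tfrac1q\big(\sqrt{(q-1)(1-\delta)}-\sqrt\delta\,\big)^2 .
\]
In both cases we obtain
\begin{equation}\label{eq:final}
R^*(G,\delta)\le\log(g/q)+R_{LP1}(q,\delta)\,,
\end{equation}
which is the theorem by Remark~\ref{rem:theta}.
\end{IEEEproof}

\begin{remark}
In the language of linear programming, $\Lambda$ is a single Krawtchouk polynomial and the certificate is $(F-(1-\delta)^m)\Lambda^2$.
For comparison, the binary certificate of~\cite{ll} at Hamming distance $w$ is $(n-2w)^m-(n-2\delta n)^m$ times the square of a sum of two consecutive Krawtchouk polynomials.
\end{remark}

\section{Extensions to other graphs}
The symmetry of $G$ served only to produce $M$ and to identify $g/q$ with $\theta_L(G)$.

\begin{proposition}\label{prop:general}
Let $G$ be any graph.
Let $M\succeq0$ have nonnegative entries, unit diagonal, zeros on pairs of distinct non-adjacent vertices, and all row sums equal to $q\ge2$.
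Then \eqref{eq:final} holds.
\end{proposition}
\begin{IEEEproof}
No eigenvalue of a nonnegative matrix exceeds its largest row sum, so~\eqref{eq:M} holds.
Steps 1--4 now apply unchanged.
\end{IEEEproof}

In particular, \eqref{eq:final} holds with $q=1+k/\tau$ for every $k$-regular graph with $k\ge1$ and least eigenvalue $-\tau$.
A footnote in~\cite{cdp} names two graphs for which the eigenspace argument breaks down: the strong square of the pentagon and the complement of the Kneser graph $K_{7,3}$.
Both satisfy~\eqref{eq:UB}, as members of the following families.

\subsection{Products of graphs}
If $M$ and $M'$ satisfy Proposition~\ref{prop:general} for $G$ and $G'$, then $M\otimes M'$ satisfies it for their strong product, with row sum $qq'$.
The function $\theta_L$ is multiplicative under strong products~\cite{lovasz}.
So~\eqref{eq:UB} holds for every strong product of graphs covered by Theorem~\ref{thm:main}.

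\subsection{Complements of Kneser graphs}
Let $a\ge2$ and $c\ge2a$. The vertices of $\overline{K_{c,a}}$ are the $a$-subsets of $[c]$, and two of them are adjacent when they intersect.
The Gram matrix $M_{u,v}=|u\cap v|/a$ satisfies Proposition~\ref{prop:general} with $q=\binom{c-1}{a-1}$.
Lov\'asz~\cite{lovasz} proved that $\theta_L(K_{c,a})=\binom{c-1}{a-1}$, and that $\theta_L(H)\theta_L(\overline H)=|V(H)|$ for vertex-transitive $H$.
Hence $g/q=\theta_L(\overline{K_{c,a}})$, and~\eqref{eq:UB} holds.

\end{document}
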